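\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Hdr}{H_{\mathrm{dR}}}
\newcommand{\Dst}{D_{\mathrm{st}}}
\newcommand{\ol}{\overline}
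\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{CM cycles on Shimura curves,\\ and an explicit cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a modular form of even weight $n+2\geq 4$ on a $p$-adically uniformized Shimura curve, and let $K$ be an imaginary quadratic field in which $p$ is inert. Masdeu expressed the derivative of the anti-cyclotomic $p$-adic $L$-function $L_p(f,K,s)$ at $s=1,\ldots,n+1$ through the $p$-adic Abel-Jacobi image of generalized Heegner cycles. We give a short proof of his formula, with its normalizations made explicit.

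The Frobenius-compatible lift which defines the Abel-Jacobi map is, in this case, a \v{C}ech cocycle supported on a single wide open set. Once it is written down, both sides of the formula become the same sum of $p+1$ residues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a modular form of even weight $n+2\geq4$ and level $pN^-N^+$, new at $pN^-$. Here $p$ is prime, the three factors are pairwise coprime, and $N^-$ is a product of an odd number of distinct primes. Let $K=\QQ(\sqrt{-D})$ be an imaginary quadratic field of discriminant $-D$ and class number $h$, in which the primes dividing $pN^-$ are inert and those dividing $N^+$ split. We regard $f$ as a rigid analytic function on the $p$-adic upper-half plane $\cH_p$.

In weight $2$, Bertolini and Darmon~\cite{BD} related the derivative of the anti-cyclotomic $p$-adic $L$-function to a Heegner point. With Iovita and Spie\ss{}~\cite{BDIS} they then constructed $L_p(f,K,s)$ in all even weights, and wrote its central derivative as a Coleman integral of $f$ between two conjugate CM points. Iovita and Spie\ss{}~\cite{IS} identified this integral with the Abel-Jacobi image of a Heegner cycle.

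Masdeu~\cite{Mas} treated the whole critical range. Following Bertolini, Darmon and Prasanna~\cite{BDP}, he multiplied the Kuga-Sato variety by a power of a CM elliptic curve $E$, and used cycles $\Delta_\varphi$ made from graphs of isogenies. Longo and Pati~\cite{LP} later obtained a variant for another motive, and a version in families, again by the methods of~\cite{IS} and~\cite{BDP}. We reprove Masdeu's result (see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).

\begin{thm*}
There are explicit isogenies $\varphi_1,\ldots,\varphi_h$ with conjugates $\ol\varphi_1,\ldots,\ol\varphi_h$, a basis $\omega,\eta$ of $\Hdr^1(E/\CC_p)$, and a constant $\Omega\in K^\times$, such that for all $f$ and all $0\leq j\leq n$:
\[
\AJ\Big(\sum_{i=1}^h(\Delta_{\varphi_i}-\Delta_{\ol\varphi_i})\Big)(\omega_f\wedge\omega^j\eta^{n-j})=\Omega^{j-n}L_p'(f,K,j+1).
\]
\end{thm*}

The statement depends on three conventions that are left implicit in~\cite{Mas}, and we assert it only with these conventions.
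\begin{enumerate}
\item The conjugate isogeny starts from the conjugate curve $\ol E$, to which $\omega$ and $\eta$ are carried by Frobenius. This interchanges their Hodge types. The same interchange occurs in the last step of Masdeu's proof (see Remark~\ref{rmk:conjugate}).
\item Isogenies may have algebraic coefficients. This is needed to realize the identification of a CM fiber with $\Sym^n\Hdr^1(E)$ that is used in~\cite{Mas} (see Remark~\ref{rmk:coefficients}). For an ordinary isogeny we prove the formula for the partial $L$-function with a constant $c_j$ in place of $\Omega^{j-n}$.
\item At $s=j+1$ the character defining $L_p$ is a true integral power, as in Masdeu's formula for $L_p'$, and not its projection to the principal units.
\end{enumerate}

The proofs in~\cite{IS} and~\cite{Mas} compare each side with a Coleman integral of $f$. For the $L$-function this takes Teitelbaum's Poisson kernel and an exchange of two integrals. For the Abel-Jacobi map it takes a reciprocity law on open Mumford curves, which extends one of de Shalit, together with compactly supported cohomology, group hypercohomology and pairings defined on fundamental domains.

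We use none of these, and we never take a primitive of $f$. The Abel-Jacobi map is the difference of two lifts of a cycle class, one compatible with Frobenius and monodromy and the other with the filtration. The second contributes nothing to the pairing with $f$. For cycles above conjugate points $\tau,\ol\tau$, and a polynomial $Q$, the first is the cocycle
\[
\Big(Q\,\frac{du}{u}\,;\ Q\log u\Big),\qquad u=\frac{z-\tau}{z-\ol\tau},
\]
on the wide open containing $\tau$ and $\ol\tau$, extended by zero. Its pairing with $f$ is the sum of $p+1$ annular residues of $Q\log(u)f\,dz$, and this sum is the derivative of the $L$-function. In weight $2$, the function $u$ is one factor of the theta function that appears in~\cite{BD}. In a complementary direction, Bordignon and Hassan~\cite{BH} have recently made a filtered lift explicit, as a Poincar\'e series, in order to compute $p$-adic heights.

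The two substantial results that we quote are the $p$-adic uniformization of the universal abelian surface (Theorem~\ref{thm:unif}) and the semistable comparison theorem (Theorem~\ref{thm:comp}). The earlier proofs use both, and they are what allows an Abel-Jacobi class to be evaluated on a rigid modular form in the first place.

Sections~\ref{sec:rigid} and~\ref{sec:shimura} fix notation and introduce the sum of residues. Section~\ref{sec:cohomology} contains the cocycle. In Section~\ref{sec:L} we find the same sum in the $L$-function. The cycles are defined and the theorem is proved in Section~\ref{sec:final}, and Section~\ref{sec:conclusion} has some closing comments.

\section{Rigid geometry}
\label{sec:rigid}

Write $n=2m$. Fix an embedding $\ol\QQ\subset\CC_p$ and the branch of the logarithm with $\log p=0$. Let $L$ be the completion of the maximal unramified extension of $\QQ_p$, with Frobenius $\sigma$. It contains $K_p=K\otimes\QQ_p$. Let $\cP_n$ be the space of polynomials in $x$ over $L$ of degree at most $n$. For $\beta=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2(\QQ_p)$ put
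\[
(Q|\beta)(x)=\det(\beta)^{-m}(cx+d)^nQ(\beta x).
\]

\subsection{Discs and annuli}
Let $\cT$ be the Bruhat-Tits tree. An oriented edge $e$, from $o(e)$ to $t(e)$, determines a compact open set $U(e)\subset\PP^1(\QQ_p)$, an open disc $D_e$ containing it, and an oriented annulus $W_e\subset D_e\cap\cH_p$. If $U(e)=a+p^r\ZZ_p$, then
\[
D_e=\{|z-a|<p^{1-r}\},\qquad W_e=\{p^{-r}<|z-a|<p^{1-r}\},
\]
and the residue $\res_e$ of a form on $W_e$ is its coefficient of $dz/(z-a)$. The other edges are translates of these under $\GL_2(\QQ_p)$. Reversing $e$ preserves $W_e$ and changes the sign of $\res_e$.

For a vertex $v$, the wide open $U_v$ is the union of the affinoid above $v$ and the $p+1$ annuli $W_e$ with $o(e)=v$. The corresponding sets $U(e)$ partition $\PP^1(\QQ_p)$. The residue theorem says that
\begin{equation}
\label{eq:residue}
\sum_{o(e)=v}\res_e\theta=0\qquad\text{for all }\theta\in\Omega^1(U_v).
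\end{equation}

\subsection{A logarithm}
For $\tau\in K_p\setminus\QQ_p$, with conjugate $\ol\tau$, set $u_\tau(z)=(z-\tau)/(z-\ol\tau)$.

\begin{lemma}
\label{lemma:log}
The points $\tau$ and $\ol\tau$ lie in distinct residue classes of the affinoid above one vertex $v_\tau$. If $o(e)=v_\tau$, then $\log u_\tau$ is rigid analytic on the whole disc $D_e$.
\end{lemma}
\begin{proof}
After an affine change of variable over $\QQ_p$, we may assume that $\ZZ_p[\tau]$ is the ring of integers of $K_p$. Then $\tau$ and $\ol\tau$ reduce to distinct elements of $\FF_{p^2}\setminus\FF_p$, so they lie above the standard vertex. The discs $D_e$ are the residue discs of the points of $\PP^1(\FF_p)$. On each of them $u_\tau$ is analytic and congruent to a fixed root of unity, so the logarithmic series converges.
\end{proof}

\section{Shimura curves}
\label{sec:shimura}

\subsection{Uniformization}
Let $\cB$ and $B$ be the rational quaternion algebras of discriminants $pN^-$ and $N^-$. The second is definite, and we identify $B\otimes\QQ_p$ with $M_2(\QQ_p)$. Let $R\subset B$ be an Eichler $\ZZ[1/p]$-order of level $N^+$. Its group $\Gamma$ of elements of norm $1$ is discrete and cocompact in $\SL_2(\QQ_p)$.

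Choose $M\geq3$ prime to $pN^-N^+$. The principal congruence subgroup $\Gamma_M\subset\Gamma$ acts freely on $\cT$. It preserves the parity of vertices, so the finite graph $\Gamma_M\backslash\cT$ has no loops, and each $U_v$ embeds in the curve $Y=\Gamma_M\backslash\cH_p$.

Let $X_M$ be the Shimura curve of $\cB$ with level $N^+$ and full level $M$, and let $\cA\to X_M$ be the universal abelian surface.

\begin{thm}[{\cite[Chapter III]{BC}, \cite[Section 5 and Lemma 5.10]{IS}}]
\label{thm:unif}
Over $L$, the curve $X_M$ is a disjoint union of copies of $Y$, and $\cA$ extends to an abelian scheme over the semistable model. Its pull-back to the formal model of $\cH_p$ is, modulo $p$, quasi-isogenous to a constant supersingular surface $A_0$ with $\End(A_0)\otimes\QQ=B\otimes\cB$. This gives an isomorphism of $F$-isocrystals
\[
\cH^1_{\mathrm{dR}}(\cA)|_{\cH_p}=\DD\otimes\cO_{\cH_p},\qquad \DD=H^1_{\mathrm{cris}}(A_0)[1/p]\cong\cP_1\otimes L^2.
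\]
The algebra $B$ acts on $\cP_1$ by $\beta^*Q=(cx+d)Q(\beta x)$, the algebra $\cB$ acts on $L^2$, and the Hodge filtration at $z$ is $\Fil^1_z=(x-z)\otimes L^2$.
\end{thm}

Write $A_z$ for the fiber at $z\in\cH_p(L)$. We will use the standard lifting criterion~\cite[Theorem 3.15]{BO}: a quasi-homomorphism between the reductions of two abelian schemes over $\cO_L$ lifts if and only if it respects the Hodge filtrations on $H^1$. For instance, every $b\in B^\times$ lifts to a quasi-isogeny $A_z\to A_{bz}$.

\subsection{Modular forms}
Let $\cM_n=(\cA^m,\epsilon_\cA)$ be the relative motive of~\cite[Section 10.1]{IS}. Its de Rham realization $\cV$ pulls back to $\cP_n\otimes\cO_{\cH_p}$. Here $\cP_n=\Sym^n\cP_1$ is embedded in $(\wedge^2\DD)^{\otimes m}$ by
\begin{equation}
\label{eq:embedding}
\ell^n\longmapsto\big((\ell\otimes e_1)\wedge(\ell\otimes e_2)\big)^{\otimes m},
\end{equation}
where $e_1,e_2$ is a basis of $L^2$. This embedding is canonical up to a scalar, and $\epsilon_\cA$ acts on the cohomology of a fiber as the orthogonal projection onto its image. The isocrystal $\cP_n$ has slope $m$, and $\Fil^i\cV_z=(x-z)^i\cP_{n-i}$. All cup product pairings are written $\langle\cdot,\cdot\rangle$.

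From now on $f$ is any rigid analytic function on $\cH_p$, defined over $L$, with $f(\gamma z)=(cz+d)^{n+2}f(z)$ for $\gamma\in\Gamma$. It defines a section $\omega_f$ of $\cV\otimes\Omega^1_Y$ by the rule
\[
\langle Q,\omega_f\rangle=Q(z)f(z)\,dz\qquad(Q\in\cP_n).
\]
In particular $\langle\Fil^1\cV,\omega_f\rangle=0$. Both sides of the main formula will be expressed through the finite sum
\begin{equation}
\label{eq:R}
R_f(\tau,Q)=\sum_{o(e)=v_\tau}\res_e\big(Q(z)\log u_\tau(z)\,f(z)\,dz\big).
\end{equation}

\section{Frobenius and monodromy on the de Rham cohomology}
\label{sec:cohomology}

\subsection{The comparison theorem}
Fix $\tau\in K_p\setminus\QQ_p$ and regard $S=\{\tau,\ol\tau\}$ as a subset of $Y$. By Lemma~\ref{lemma:log}, its two points have distinct smooth reductions. Put
\[
H=\Hdr^1(Y,\cV)\ \subset\ H_S=\Hdr^1(Y\setminus S,\cV).
\]
We compute $H_S$ with the complex $\cV\to\cV\otimes\Omega^1(S)$ and the acyclic covering by the $U_v$, indexed by $\Gamma_M\backslash\cT$. A class is given by a cocycle $(\theta_v;g_e)$. Here $\theta_v$ is a $\cV$-valued form on $U_v$ with at most simple poles at $S$, and $g_e\in\cV(W_e)$ satisfies
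\[
g_{\ol e}=-g_e,\qquad \theta_{o(e)}-\theta_{t(e)}=\nabla g_e .
\]

Coleman's filtered $(\phi,N)$-module structure is the following (see~\cite{CI} or~\cite[Section 3]{IS}).
\begin{enumerate}
\item The filtration is induced by the subcomplexes $\Fil^i\cV\to\Fil^{i-1}\cV\otimes\Omega^1(S)$.
\item Let $H'\subset H$ consist of the classes $(0;c_e)$, with $c_e$ horizontal. The monodromy $N\colon H_S\to H'$ sends $(\theta_v;g_e)$ to $(0;\res_e\theta_{o(e)})$.
\item Let $H_S''$ be the kernel of the retraction $H_S\to H'$ given by
\[
(\theta_v;g_e)\longmapsto(0;\,g_e-F_{o(e)}+F_{t(e)}),
\]
where $F_v$ is a Coleman primitive of $\theta_v$. Frobenius preserves the decomposition $H_S=H'\oplus H_S''$. It acts on $H'$ through $\cP_n$, and on $H_S''$ through its embedding in $\bigoplus_v\Hdr^1(U_v\setminus S)\otimes\cP_n$.
\end{enumerate}
The first cohomology of a punctured projective line has slope $1$, so $H'$ has slope $m$ and $H_S''$ has slope $m+1$. The only Coleman primitive we will need is $\log u$, for the form $du/u$.

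\begin{thm}[{Faltings, Coleman-Iovita; see~\cite[Theorem 3.6]{IS}}]
\label{thm:comp}
The \'etale Gysin sequence of $(Y,S)$, with coefficients in the $p$-adic realization of $\cM_n$, consists of semistable representations. Its image under $\Dst$ is the sequence of filtered $(\phi,N)$-modules
\begin{equation}
\label{eq:gysin}
0\to H\to H_S\xrightarrow{\ \res\ }(\cV_\tau\oplus\cV_{\ol\tau})[1]\to0,
\end{equation}
where the twist $[1]$ multiplies $\phi$ by $p$ and raises the filtration by one.
\end{thm}

The cited theorem is applied to $\cA^m\to Y$, followed by $\epsilon_\cA$. Its hypothesis on slopes holds because $m\neq m+1$. The residue map is onto because $\Hdr^2(Y,\cV)$ is dual to $\cP_n^{\Gamma_M}=0$.

The first assertion of the next lemma is known from~\cite{dS}. We include the classical positivity argument.

\begin{lemma}
\label{lemma:section}
The map $N$ is a bijection from $H''=H\cap H_S''$ to $H'$. Consequently $\res$ is bijective on $H_S''\cap\ker N$, and its inverse $s$ is a section of~\eqref{eq:gysin} that commutes with $\phi$ and $N$.
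\end{lemma}
\begin{proof}
Let $\partial\colon C^0\to C^1$ be the coboundary on $\Gamma_M$-equivariant $\cP_n$-valued cochains on $\cT$, and let $(\partial^*c)(v)=\sum_{o(e)=v}c(e)$. A class in $\Hdr^1(U_v)$ is determined by its residues, which are subject only to~\eqref{eq:residue}. So the Mayer-Vietoris sequence identifies $N\colon H''\to H'$ with the natural map $\ker\partial^*\to\coker\partial$.

The $\Gamma_M$-module $\cP_n$ has a $\QQ$-form inside the $m$th symmetric power of the trace zero part of $B$. Since $B$ is definite, this form carries an invariant positive definite inner product. For that product $\partial^*$ is adjoint to $\partial$, so $C^1=\ker\partial^*\oplus\partial C^0$. This proves the first assertion.

It follows that $H_S''=H''\oplus(H_S''\cap\ker N)$. Hence $H_S''\cap\ker N$ is a $\phi$-stable complement to $H$ in $H_S$.
\end{proof}

\subsection{Pairing with a modular form}
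For a cocycle $\xi=(\theta_v;g_e)$ define
\[
\lambda_f(\xi)=\sum_e\res_e\langle g_e,\omega_f\rangle,
\]
where $e$ runs over the unoriented edges of $\Gamma_M\backslash\cT$. Each term is independent of the orientation.

\begin{lemma}
\label{lemma:lambda}
The map $\lambda_f$ is a linear form on $H_S$. It vanishes on $\Fil^1H_S$, and on $H$ it is the Poincar\'e pairing $\langle\cdot,\omega_f\rangle$.
\end{lemma}
\begin{proof}
By~\eqref{eq:residue}, summing residues over the edges defines a linear form on the \v{C}ech group $H^1(Y,\Omega^1)$, which is a line. The class of a point $a$ above $v$ is represented, up to sign, by $dz/(z-a)$ on the annuli of $U_v$, whose residues add up to $-1$. So this linear form is the trace map; we use it to fix the sign of the duality.

Now $\lambda_f$ is the composite of the natural map $H_S\to H^1(Y,\cV)$, multiplication by $\omega_f$, and the trace. On $H$ this is the cup product with $\omega_f$. A class in $\Fil^1H_S$ has a representative with $g_e\in\Fil^1\cV(W_e)$, and then $\langle g_e,\omega_f\rangle=0$.
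\end{proof}

\subsection{An explicit cocycle}
We identify $\cV_\tau$ and $\cV_{\ol\tau}$ with $\cP_n$. The next proposition is the main step of the paper.

\begin{prop}
\label{prop:cocycle}
For all $Q\in\cP_n$, one has $\lambda_f\big(s(Q,-Q)\big)=R_f(\tau,Q)$.
\end{prop}
\begin{proof}
Write $u=u_\tau$, regard $Q$ as a horizontal section of $\cV$ on $U_{v_\tau}$, and define $\xi=(\theta_v;g_e)$ by
\[
\theta_v=\begin{cases}Q\,du/u&\text{if }v=v_\tau,\\0&\text{otherwise,}\end{cases}
\qquad
g_e=\begin{cases}\phantom{-}Q\log u&\text{if }o(e)=v_\tau,\\-Q\log u&\text{if }t(e)=v_\tau,\\ \phantom{-}0&\text{otherwise.}\end{cases}
\]
The graph has no loops, and the $g_e$ are rigid analytic by Lemma~\ref{lemma:log}. So $\xi$ is a cocycle, and its residues at $\tau$ and $\ol\tau$ are $Q$ and $-Q$.

Every $\theta_v$ is exact on the annuli, so $N\xi=0$. Take the primitives $F_{v_\tau}=Q\log u$ and $F_v=0$ for $v\neq v_\tau$. Then $g_e=F_{o(e)}-F_{t(e)}$, so $\xi\in H_S''$. Therefore $\xi=s(Q,-Q)$. The sum defining $\lambda_f(\xi)$ is~\eqref{eq:R}, term by term.
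\end{proof}

\section{The anti-cyclotomic $p$-adic $L$-function}
\label{sec:L}

\subsection{The distribution of a modular form}
Teitelbaum's distribution $\mu_f$ (see~\cite{Te}) integrates locally analytic functions on $\PP^1(\QQ_p)$ with a pole of order at most $n$ at $\infty$. On $\ZZ_p$ it is given by the Riemann sums of Amice-V\'elu and Vishik:
\begin{equation}
\label{eq:riemann}
\int_{\ZZ_p}g\,d\mu_f=\lim_{r\to\infty}\sum_{a=0}^{p^r-1}\res_{e(a,r)}(T_ag\cdot f\,dz).
\end{equation}
Here $U(e(a,r))=a+p^r\ZZ_p$, and $T_ag$ is the Taylor polynomial of degree $n$ of $g$ at $a$. On a translate $\beta\ZZ_p$ it is given by
\[
\int_{\beta\ZZ_p}g\,d\mu_f=\int_{\ZZ_p}(g|\beta)\,d\mu_{f_\beta},\qquad f_\beta(z)=\frac{\det(\beta)^{m+1}}{(cz+d)^{n+2}}f(\beta z).
\]
The following lemma is a well-known form of Morita duality. We prove it directly.

\begin{lemma}
\label{lemma:morita}
If $Q\in\cP_n$ and $g$ is rigid analytic on $D_e$, then
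\[
\int_{U(e)}Qg\,d\mu_f=\res_e(Qgf\,dz).
\]
\end{lemma}
\begin{proof}
Both sides transform in the same way under $\GL_2(\QQ_p)$. After conjugating $\Gamma$, we may assume that $U(e)=\ZZ_p$, and we may then absorb $Q$ into $g$. Repeated use of~\eqref{eq:residue} gives $\res_e(gf\,dz)=\sum_a\res_{e(a,r)}(gf\,dz)$ for every $r\geq1$.

Let $\rho(z)$ be the distance from $z$ to $\QQ_p$. One has $\rho(\gamma z)=|cz+d|^{-2}\rho(z)$ for $\gamma\in\SL_2(\QQ_p)$. So $|f|\rho^{m+1}$ is $\Gamma$-invariant, and it is bounded by cocompactness. On $W_{e(a,r)}$ we have $\rho(z)=|z-a|$ and $|g-T_ag|\leq\|g\|\,|z-a|^{n+1}$, where $\|g\|$ is the norm on the closed unit disc. Cauchy's estimate gives
\[
\big|\res_{e(a,r)}\big((g-T_ag)f\,dz\big)\big|\leq Cp^{-r(m+1)},
\]
with $C$ independent of $a$ and $r$. Now let $r\to\infty$ in~\eqref{eq:riemann}.
\end{proof}

In particular, $\mu_f$ vanishes on $\cP_n$, by~\eqref{eq:residue}.

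\subsection{Values of $L_p'(f,K,s)$ in terms of residues}
We recall the construction of~\cite{BDIS}. It starts from an optimal embedding $\Psi\colon K\to B$ and a base point $\star\in\PP^1(\QQ_p)$. The torus $\Psi(K_p^\times)$ is transitive on $\PP^1(\QQ_p)$, so we can choose the isomorphism $B\otimes\QQ_p\cong M_2(\QQ_p)$ in such a way that
\[
\star=\infty,\qquad\Psi(\sqrt{-D})=\begin{pmatrix}0&D\\-1&0\end{pmatrix}.
\]
The fixed points $z_0,\ol z_0$ of $\Psi$ are then $\pm\sqrt{-D}$, and the quadratic polynomial attached to $\Psi$ is $P=(x-z_0)(x-\ol z_0)$. We label the points so that $u_{z_0}$ is the identification, given by the torus action, of $\PP^1(\QQ_p)$ with the group $G$ of elements of norm $1$ in $K_p$. Put
\[
\Omega=z_0-\ol z_0\in K^\times,\qquad Q_j=u_{z_0}^{j-m}P^m=(x-z_0)^j(x-\ol z_0)^{n-j}.
\]

\begin{df}
For $b\in B^\times$, the \emph{partial $p$-adic $L$-function} of the pair $(b\Psi b^{-1},b\star)$ is
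\[
L_p(f,b,s)=\int_{\PP^1(\QQ_p)}u_{z_0}(b^{-1}x)^{s-m-1}\,(P^m|b^{-1})(x)\,d\mu_f(x).
\]
Near $s=j+1$, the power $y^{s-m-1}$ means $y^{j-m}\exp((s-j-1)\log y)$.
\end{df}

\begin{prop}
\label{prop:L}
For $0\leq j\leq n$, one has $L_p(f,b,j+1)=0$ and
\[
L_p'(f,b,j+1)=R_f(bz_0,\,Q_j|b^{-1}).
\]
\end{prop}
\begin{proof}
The value is the integral of the polynomial $Q_j|b^{-1}$, which is zero. The derivative is the integral of $(Q_j|b^{-1})(x)\log u_{z_0}(b^{-1}x)$. The function $u_{z_0}(b^{-1}x)$ is a constant multiple of $u_{bz_0}(x)$, and the constant does not affect the integral. Divide $\PP^1(\QQ_p)$ into the sets $U(e)$ with $o(e)=v_{bz_0}$, and apply Lemmas~\ref{lemma:log} and~\ref{lemma:morita}.
\end{proof}

For the complete $L$-function assume, as in~\cite{Mas}, that $\cO_K^\times=\{\pm1\}$. Then $G$ has index $h$ in the Galois group $\tilde G$ of the ring class tower of $K$ of $p$-power conductor. Represent the cosets by ideles $\alpha_1=1,\ldots,\alpha_h$ with trivial component at $p$. They move $(\Psi,\star)$ to pairs $(b_i\Psi b_i^{-1},b_i\star)$ with $b_i\in B^\times$ and $b_1=1$, and by definition
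\[
L_p(f,K,s)=\sum_{i=1}^h\alpha_i^{s-m-1}L_p(f,b_i,s).
\]
Powers on $\tilde G$ are taken through a fixed character $\tilde G\to\CC_p^\times$ extending the inclusion of $G$. Its value $\chi_i$ at $\alpha_i$ is algebraic, because $\chi_i^h=a/\ol a$ for some $a\in K^\times$. Since the partial functions vanish at $j+1$,
\begin{equation}
\label{eq:global}
L_p'(f,K,j+1)=\sum_{i=1}^h\chi_i^{j-m}L_p'(f,b_i,j+1).
\end{equation}
The weights $\chi_i^{j-m}$ are not displayed in~\cite{Mas}. What follows works for arbitrary $\chi_i\in\ol\QQ^\times$, so it also covers the unweighted sum.

\section{Geometric interpretation of the derivatives}
\label{sec:final}

\subsection{The $p$-adic Abel-Jacobi map}
Let $E/L$ be an elliptic curve with good supersingular reduction. Let $\epsilon_E$ be the self-adjoint projector on $E^n$ of~\cite{BDP}, whose image in cohomology is $T=\Sym^n\Hdr^1(E)$. This module has slope $m$ and trivial monodromy, and $\Fil^{n+1}T=0$. Masdeu's motive is
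\[
\cD_n=(\cA^m\times E^n,\epsilon),\qquad\epsilon=\epsilon_\cA\epsilon_E.
\]
To remove the auxiliary level he also averages over $\GL_2(\ZZ/M\ZZ)$. That projector is self-adjoint and fixes $\omega_f$, so it does not change the numbers computed below. We omit it and work over $Y$.

The cohomology of $\cD_n$ is concentrated in degree $2n+1$, where its de Rham realization is $H\otimes T$. So a cycle $\Delta$ of codimension $n+1$ on $\cD_n$ is null-homologous. Its \'etale Abel-Jacobi class is an extension of Galois representations, which $\Dst$ turns into
\[
0\to H\otimes T\to\cE\to L[n+1]\to0.
\]
Let $y_\phi\in\cE$ be a lift of $1$ with $\phi y_\phi=p^{n+1}y_\phi$ and $Ny_\phi=0$. It is unique, because the kernel $H'\otimes T$ of $N$ on $H\otimes T$ has slope $n$. Let $y_F\in\Fil^{n+1}\cE$ be any lift of $1$. The $p$-adic Abel-Jacobi map is defined by
\[
\AJ(\Delta)(\omega_f\wedge\alpha)=\langle y_\phi-y_F,\ \omega_f\otimes\alpha\rangle\qquad(\alpha\in T).
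\]

Suppose that $\Delta$ is supported in the fibers above $S$, where it has class $c\in(\cV_\tau\oplus\cV_{\ol\tau})\otimes T$. Contracting $c$ with $\alpha$ gives an element $\Delta_*\alpha\in\cV_\tau\oplus\cV_{\ol\tau}$, which is the image of $\alpha$ under the correspondence $\Delta$.

\begin{prop}
\label{prop:AJ}
For such a cycle, $\AJ(\Delta)(\omega_f\wedge\alpha)=\lambda_f\big(s(\Delta_*\alpha)\big)$.
\end{prop}
\begin{proof}
The Abel-Jacobi extension is pulled back from the localization sequence of any closed set containing the support of $\Delta$. Take the fibers above $S$ and apply $\epsilon$. By Theorem~\ref{thm:comp}, $\cE$ is the pull-back of~\eqref{eq:gysin}${}\otimes T$ along $1\mapsto c$.

The image of $y_\phi$ in $H_S\otimes T$ is therefore $(s\otimes1)(c)$. The image of $y_F$ lies in $\Fil^{n+1}(H_S\otimes T)$, which is contained in $(\Fil^1H_S)\otimes T$. Apply $\lambda_f\otimes\langle\cdot,\alpha\rangle$ to their difference and use Lemma~\ref{lemma:lambda}.
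\end{proof}

This identity is linear in $\Delta$, $\alpha$ and $f$. From now on cycles may have coefficients in $\ol\QQ$, and scalars are extended to $\CC_p$ where needed.

\subsection{Cycles and their conjugates}
\label{sec:cycles}
Since $K$ splits $\cB$, the algebra $\Psi(K)\otimes\cB$ is isomorphic to $M_2(K)$. It acts on $A_{z_0}$ up to isogeny, by the lifting criterion. So $A_{z_0}$ is isogenous to $E^2$, for an elliptic curve $E/L$ with complex multiplication by $\cO_K$ and good supersingular reduction. We fix this curve.

Let $\tau=bz_0$ with $b\in B^\times$. By an \emph{isogeny} $\varphi\colon E^2\to A_\tau$ we mean an invertible element of $\Hom(E^2,A_\tau)\otimes\ol\QQ$. We call it \emph{ordinary} if it is an isogeny in the usual sense.

\begin{df}
For ordinary $\varphi$, the \emph{generalized Heegner cycle} $\Delta_\varphi$ is the image under $\epsilon$ of the graph of $\varphi^m\colon E^n\to A_\tau^m\subset\cA^m$.
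\end{df}

When $A_\tau=E'\times E'$ and $\varphi$ comes from an isogeny $E\to E'$, this is the cycle of~\cite{Mas}. The motive $h^2$ of an abelian variety is $\wedge^2h^1$, and $h^1(\varphi)$ is additive in $\varphi$ (see~\cite{DM,Ku}). So $\Delta_\varphi$ is a homogeneous polynomial of degree $n$ in $\varphi$, and this defines it for all isogenies. We have $(\Delta_\varphi)_*\alpha=\epsilon_\cA\varphi_*\alpha$, where $\varphi_*$ is the adjoint of the map $\varphi^*$ on $(\wedge^2\DD)^{\otimes m}$. Explicitly,
\begin{equation}
\label{eq:push}
\varphi_*=(\deg\varphi)^m(\varphi^*)^{-1}.
\end{equation}

Let $\ol E=E^\sigma$ be the conjugate curve, and let $\kappa$ be the Frobenius isogeny from the reduction of $E$ to that of $\ol E$.

\begin{lemma}
\label{lemma:conjugate}
There is a unique isogeny $\ol\varphi\colon\ol E^2\to A_{\ol\tau}$ such that $\ol\varphi\circ(\kappa\times\kappa)$ and $\varphi$ reduce to the same map to $A_0$. It satisfies $\ol\varphi_*\kappa_*=\varphi_*$.
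\end{lemma}
\begin{proof}
The field $K$ has two eigenlines in $\Hdr^1(E)$, one of which is the Hodge line. Frobenius interchanges them, because $\sigma$ is nontrivial on $K$. Hence $\kappa^*$ takes the Hodge line of $\ol E$ to the other eigenline.

The center of $\End(A_\tau)\otimes\QQ$ is $b\Psi(K)b^{-1}$, whose eigenspaces in $\DD$ are $\Fil^1_\tau$ and $\Fil^1_{\ol\tau}$. A homomorphism $\varphi\colon E^2\to A_\tau$ respects the centers, so $\varphi^*$ takes $\Fil^1_{\ol\tau}$ into the eigenspace complementary to the Hodge filtration. Thus $\varphi\circ(\kappa\times\kappa)^{-1}$ lifts to a quasi-homomorphism $\ol E^2\to A_{\ol\tau}$. Extend this construction linearly in $\varphi$. The last assertion follows by taking adjoints, since the cup product on $\wedge^2\DD$ does not depend on the point of $\cH_p$.
\end{proof}

Equivalently, $\ol\varphi$ is the Galois conjugate $\varphi^\sigma$, once $A_\tau^\sigma$ is identified with $A_{\ol\tau}$ by the quasi-isogeny lifting Frobenius. The cycle $\Delta_\varphi^-=\Delta_\varphi-\Delta_{\ol\varphi}$ lies on $\cA^m\times(E^n\sqcup\ol E^n)$. A class $\alpha\in T$ is carried to $\ol E^n$ by $\kappa_*$, so that
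\[
\AJ(\Delta_\varphi^-)(\omega_f\wedge\alpha)=\AJ(\Delta_\varphi)(\omega_f\wedge\alpha)-\AJ(\Delta_{\ol\varphi})(\omega_f\wedge\kappa_*\alpha).
\]

It remains to choose the isogenies and the basis. Any isogeny $E^2\to A_{z_0}$ makes $\cB\otimes K$ a subalgebra of $\End(E^2)\otimes K\cong M_2(K)\times M_2(K)$. By the Skolem-Noether theorem in each factor, it is conjugate to $M_2(\QQ)\otimes K$. So there is an isogeny $\varphi_0\colon E^2\to A_{z_0}$, with coefficients in $K$, under which these two subalgebras correspond. The map
\[
\varphi_0^*\colon\cP_1\otimes L^2\to\Hdr^1(E)\otimes L^2
\]
then matches the matrix algebras of the second factors, so it is a tensor product of two isomorphisms. The space $T$ is embedded in $\Hdr^2(E^2)^{\otimes m}$ by the same formula~\eqref{eq:embedding} as $\cP_n$. By~\eqref{eq:push} we conclude that, over $\CC_p$,
\[
\varphi_{0*}|_T=\Sym^n\vartheta\quad\text{for an isomorphism }\vartheta\colon\Hdr^1(E)\to\cP_1.
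\]
This isomorphism takes the Hodge line to the line of $x-z_0$, and the other eigenline of $K$ to that of $x-\ol z_0$.

We normalize as in~\cite{Mas}. Fix the free scalar in~\eqref{eq:embedding} so that $\vartheta$ is an isometry for the pairing $\langle x-a,x-a'\rangle=a-a'$. Let $\omega=\vartheta^{-1}(x-z_0)$, a regular differential on $E_{\CC_p}$. Let $\eta$ be the vector in the other eigenline with $\langle\omega,\eta\rangle=1$. Then $\vartheta\eta=(x-\ol z_0)/\Omega$, and so
\begin{equation}
\label{eq:basis}
\varphi_{0*}(\omega^j\eta^{n-j})=\Omega^{j-n}Q_j.
\end{equation}

Finally, let $b\in B^\times$ and $\chi\in\ol\QQ^\times$. Since $\End(E)\otimes\ol\QQ=\ol\QQ\times\ol\QQ$, this algebra contains an element $t$ with $t_*\omega=t_1\omega$ and $t_*\eta=t_2\eta$, where
\[
t_1t_2=\nrd(b)^{-1},\qquad t_1/t_2=\chi.
\]
Put $\varphi_{b,\chi}=b\circ\varphi_0\circ(t\times t)\colon E^2\to A_{bz_0}$. For $b=\chi=1$ we take $t=1$.

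\subsection{Proof of the formula}

\begin{thm}
\label{thm:main}
Let $b\in B^\times$ and let $\varphi\colon E^2\to A_{bz_0}$ be any isogeny. There are constants $c_0,\ldots,c_n$, independent of $f$, such that for all $0\leq j\leq n$:
\[
\AJ(\Delta_\varphi^-)(\omega_f\wedge\omega^j\eta^{n-j})=c_j\,L_p'(f,b,j+1).
\]
If $\varphi=\varphi_{b,\chi}$, then $c_j=\chi^{j-m}\Omega^{j-n}$. In particular $c_j=\Omega^{j-n}$ for $\varphi=\varphi_{b,1}$.
\end{thm}
\begin{proof}
Let $\tau=bz_0$ and $Q=\epsilon_\cA\varphi_*(\omega^j\eta^{n-j})$. By Lemma~\ref{lemma:conjugate}, the cycle $\Delta_{\ol\varphi}$ sends $\kappa_*(\omega^j\eta^{n-j})$ to the same polynomial $Q$, now in $\cV_{\ol\tau}$. Apply Proposition~\ref{prop:AJ} to $E$ and to $\ol E$, and then Proposition~\ref{prop:cocycle}:
\[
\AJ(\Delta_\varphi^-)(\omega_f\wedge\omega^j\eta^{n-j})=\lambda_f\big(s(Q,0)\big)-\lambda_f\big(s(0,Q)\big)=R_f(\tau,Q).
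\]
The map $\epsilon_\cA\varphi_*$ commutes with the action of $K^\times$, which has $n+1$ distinct characters on $T$ and on $\cV_\tau$. So $Q$ is a multiple of $(x-\tau)^j(x-\ol\tau)^{n-j}$, say $Q=c_j\,Q_j|b^{-1}$. Proposition~\ref{prop:L} now gives the formula.

The quasi-isogeny $b$ has degree $\det(b^*|\DD)=\nrd(b)^2$, and $b^*Q=\nrd(b)^mQ|b$ on $\cP_n$. By~\eqref{eq:push}, $b_*Q=\nrd(b)^mQ|b^{-1}$. For $\varphi=\varphi_{b,\chi}$, Equation~\eqref{eq:basis} therefore yields
\[
c_j=\nrd(b)^m\,t_1^jt_2^{n-j}\,\Omega^{j-n}=\chi^{j-m}\Omega^{j-n}.\qedhere
\]
\end{proof}

\begin{cor}
\label{cor:main}
Let $\varphi_i=\varphi_{b_i,\chi_i}$ and $\Delta^-=\sum_{i=1}^h\Delta_{\varphi_i}^-$. For all $0\leq j\leq n$:
\[
\AJ(\Delta^-)(\omega_f\wedge\omega^j\eta^{n-j})=\Omega^{j-n}L_p'(f,K,j+1).
\]
If $h=1$, then $\Delta^-=\Delta_{\varphi_0}-\Delta_{\ol\varphi_0}$.
\end{cor}
\begin{proof}
Add the formulas of Theorem~\ref{thm:main} for the $\varphi_i$, and compare with~\eqref{eq:global}.
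\end{proof}

\begin{rmk}
\label{rmk:conjugate}
Both cycles can be placed on $\cA^m\times E^n$. An element of $B^\times$ that induces conjugation on $\Psi(K)$ sends $z_0$ to $\ol z_0$, so there is an isogeny $\nu\colon E\to\ol E$. The map $\nu_*$ preserves Hodge types while $\kappa_*$ reverses them. By Proposition~\ref{prop:AJ}, the conjugate term of our formula is a nonzero constant times
\[
\AJ(\Delta_{\ol\varphi\circ(\nu\times\nu)})(\omega_f\wedge\omega^{n-j}\eta^j).
\]
The exponents are interchanged in this way in the proof in~\cite{Mas}, and the two cycles are evaluated on different vectors in the statement of~\cite{LP}. No correspondence from $E^n$ to $A_{\ol\tau}^m$ can send $\omega^n$ to $(x-\tau)^n$, since it must respect the Hodge filtration.
\end{rmk}

\begin{rmk}
\label{rmk:coefficients}
For ordinary $\varphi$, the constants $c_j$ defined in the proof of Theorem~\ref{thm:main} never form a nonzero geometric progression. If they did, $\epsilon_\cA\varphi_*$ would be a multiple of the $n$th symmetric power of an isomorphism $\Hdr^1(E)\to\cP_1$. It commutes with Frobenius, because its coefficients are rational. Frobenius on $\cP_n$ commutes with $\GL_2(\QQ_p)$, so it preserves the line of $x^n$. It would then preserve a line in $\Hdr^1(E)$, which is impossible in slope $1/2$. This is the reason for introducing $\varphi_0$.
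\end{rmk}

\section{Conclusion}
\label{sec:conclusion}

The cocycle exists because $p$ is inert in $K$. The two conjugate points then reduce to the same component of the special fiber, and their difference is the divisor of a function on that component which is invertible at the nodes. The logarithm of this function is both the gluing datum of the Frobenius lift and the integrand of $L_p'$. The weight enters only through a horizontal factor $Q$, which is why all the critical points are treated at once.

Propositions~\ref{prop:cocycle} and~\ref{prop:AJ} make no use of complex multiplication. They apply to any pair of cycles above $\tau$ and $\ol\tau$ with opposite classes in $\cP_n$. For a cycle in a single fiber Proposition~\ref{prop:AJ} still holds, but the residue theorem prevents the Frobenius lift from being supported on one wide open with vanishing annular residues. We have not tried to describe it in that case.

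\end{document}
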